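\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Cx}{\mathrm C}
\newcommand{\jA}{\mathscr A}
\newcommand{\jL}{\mathscr L}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Dynamical complexity of integrable systems\\ without desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marco's theorem that the complexity index (polynomial entropy)
of a Morse Hamiltonian system on a compact surface is $2$ if there is a saddle, and $0$ or $1$
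otherwise. One vector field of Euler type replaces the conjugacy with a model system, and the
covering numbers are obtained up to a constant factor. We also give a direct proof of Marco's
bound on the weak complexity index of decomposable systems. It needs no assumption on the
neutral domain; a condition used tacitly in the original argument is made explicit.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological entropy does not distinguish a rotation from a pendulum. To compare such systems,
Marco \cite{M1} measured the number $G_n(\eps)$ of orbit segments of length $n$, seen with
precision $\eps$, on a polynomial scale. This gives the complexity index $\Cx$, now usually called
polynomial entropy, and the weak complexity index $\Cx^*$. They are related as box dimension is to
Hausdorff dimension.

The paper \cite{M1} has two theorems on Hamiltonian systems. The first bounds $\Cx^*$ by the number
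of degrees of freedom, for the class of decomposable systems. The second computes $\Cx$ for Morse
Hamiltonians on surfaces. The second has by far the longer proof, and it is the one announced in the
abstract of the journal article \cite{M2}. It is our main subject, but we treat both.

\step{1. Earlier work.}
The difficulty on a surface is the upper bound near a level containing saddles. In \cite{M1}, each
adjacent annulus is conjugated to a model flow. The conjugacy is assembled from symplectic normal
forms and flow boxes, and is adjusted to make the model satisfy two further conditions, torsion and
tameness. The model is then covered by hand in two different regimes. Desingularization is again
the main tool of Labrousse and Marco \cite{LM} for Bott integrable systems, and we know of no
earlier proof of the upper bound that avoids it. Grycan-G\'erard and Marco \cite{GM} later
described the polynomial entropy of a fibered system by a local invariant of its fibers; we do not
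use that theory.

\step{2. The method.}
Near a critical level $H=0$, choose a smooth field $Z$ with $dH(Z)=-H$, equal to a multiple of the
Euler field in Morse coordinates. If $X$ is the Hamiltonian field, then $[Z,X]=bX$, and $b$
\emph{vanishes at the critical points}. Hence $|b|\le C|X|$. The time lag between neighbouring
orbits is an integral of $b$, so it is controlled by the length travelled, however long the orbits
stay near the saddles. It follows that the band $e^{-j-1}\le H\le e^{-j}$ contributes $O(j+n)$ to
$G_n(\eps)$. Only $O(n)$ bands can be resolved in time $n$, and the total is $O(n^2)$.

Fields with $[Z,X]=bX$ are a known tool for period functions, and formula (\ref{eq:period}) below
is due to Freire, Gasull and Guillamon \cite{FGG}. The Euler field is of course classical. Our
contribution is to combine them in the covering estimate just described. The lower bound, which
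counts points on orbits of different integer periods, follows the idea of \cite{M1}; see also
Bernard and Labrousse \cite[Lemma 4.3]{BL}.

\step{3. Organization and results.}
Section 2 defines the indices and proves two elementary lemmas. Section 3 proves the bound on
$\Cx^*$ (Theorem \ref{th:weak}). A single shadowing estimate replaces the separate study of proper
and neutral tori and the induction on the rank. Remark \ref{rem:def} explains exactly how the
hypotheses compare with those of \cite{M1}. Section 4, which is independent of Section 3, proves
the theorem on surfaces in full (Theorem \ref{th:surf}), in the sharper form that $G_n(\eps)$ has
order $1$, $n$ or $n^2$. No result of the papers cited above is used in the proofs. We do not
discuss the gradient examples that close \cite{M1}.

\section{The two indices}

Let $\ph$ be a continuous self-map of a compact metric space $(M,d)$, and set
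$d_n(x,y)=\max_{0\le k<n}d(\ph^kx,\ph^ky)$. An \emph{$(n,\eps)$-set} is a set of $d_n$-diameter at
most $\eps$. For $Y\subset M$, let $G_n(Y,\eps)$ be the least number of $(n,\eps)$-sets needed to
cover $Y$. Put
\[
\Delta(Y,\eps,s)=\lim_{N\to\infty}\ \inf\sum_i n_i^{-s},
\]
where the infimum is over the finite or countable coverings of $Y$ by $(n_i,\eps)$-sets with all
$n_i\ge N$.

\begin{Def}
The complexity index and the weak complexity index are
\[
\Cx(\ph)=\sup_{\eps>0}\limsup_{n\to\infty}\frac{\log G_n(M,\eps)}{\log n},\qquad
\Cx^*(\ph,Y)=\sup_{\eps>0}\ \inf\{s\ge0\mid\Delta(Y,\eps,s)=0\}.
\]
\end{Def}

Using balls, as in \cite{M1}, changes $\eps$ by at most a fixed factor and gives the same indices.
We say that $Y$ has \emph{growth at most $p$} if $G_n(Y,\eps)=O(n^p)$ for each $\eps>0$. This
property passes to $\ph^{-1}(Y)$, because $G_n(\ph^{-1}(Y),\eps)\le G_1(M,\eps)\,G_n(Y,\eps)$.
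By uniform continuity, neither the growth nor the indices depend on the distance defining the
topology.

The next two lemmas are the forms we need of standard dimension arguments, which also appear in
\cite[Section 2]{M1}.

\begin{lemma}\label{lem:union}
If $Y$ is covered by sets $Y_1,Y_2,\dots$ of growth at most $p$, then $\Cx^*(\ph,Y)\le p$.
\end{lemma}

\begin{proof}
Given $s>p$, $\eps$ and $N$, choose $n_i\ge N$ with $G_{n_i}(Y_i,\eps)\,n_i^{-s}\le 2^{-i}/N$.
The corresponding coverings together have sum at most $1/N$. So $\Delta(Y,\eps,s)=0$.
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose that $Y$ contains an invariant set on which $\ph$ is conjugate to the map
$(\theta,w)\mapsto(\theta+w,w)$ of $\T^\ell\times W$, where $W\subset\R^\ell$ is a closed cube of
positive side. Then $\Cx^*(\ph,Y)\ge\ell$, and $G_n(Y,\eps)\ge cn^\ell$ for some $c>0$, all small
$\eps$ and all $n\ge2$.
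\end{lemma}

\begin{proof}
Shrink $W$ so that its side is at most $1/4$. Take $\eps$ so small that points of the invariant set
at distance $\le\eps$ have all their angles less than $1/4$ apart. Suppose $(0,w)$ and $(0,w')$ lie
in one $(n,\eps)$-set, $n\ge2$. Each coordinate $a$ of $w-w'$ satisfies $|a|\le1/4$ and
$\operatorname{dist}(ka,\Z)<1/4$ for $0\le k<n$. This forces $(n-1)|a|<1/4$, so $|a|\le1/n$.
Thus an $(n,\eps)$-set meets $\{0\}\times W$ inside a cube of volume $n^{-\ell}$, and every covering
of $Y$ with all $n_i\ge2$ satisfies $\sum n_i^{-\ell}\ge\operatorname{vol}W$.
\end{proof}

From now on all data are smooth, and distances are Riemannian unless otherwise stated.
The Hamiltonian field of $H$ is given by $i_X\Omega=-dH$. The letters $c,C,C'$ denote positive
constants which may change from one estimate to the next.

\section{Decomposable systems and weak complexity}

\subsection{Definitions and statement}

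Let $(M,\Omega)$ be a compact symplectic manifold of dimension $2\ell$. Let
$F=(f_1,\dots,f_\ell)$ have components in involution with one another and with $H$. We write
$\ph^t$ for the flow of $H$, $\ph=\ph^1$, and $\Phi_\tau$, $\tau\in\R^\ell$, for the joint flow of
the $f_i$. These flows commute and preserve $F$. Hence they preserve the \emph{strata}
$\Sigma_p=\{\operatorname{rank}dF=p\}$. The following notions come from \cite[Section 3]{M1}.

The system is \emph{strongly integrable} if each nonempty $\Sigma_p$ is an embedded symplectic
submanifold of dimension $2p$ on which the restriction of $F$ has rank $p$. The \emph{asymptotic
domain} $\jA$ is the complement of the union of the $\ph^t$-invariant tori that lie in an orbit of
$\Phi$ (the proper and neutral tori; a point counts as a torus). We set
$\jL_p=\Sigma_p\cap\bigcup_{x\in\jA}\omega(x)$, where $\omega(x)$ is the $\omega$-limit set of $x$
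under $\ph^t$.

\begin{Def}
Let $E,L\subset M$ be forward invariant, and equip them with the restrictions of a distance
defining the topology of $M$. A \emph{contracting fibered structure} of $E$ over $L$ consists of a
continuous surjection $\pi:E\to L$ commuting with $\ph$, a finite open covering $(U_i)$ of $L$, a
metric space $(P,\hat d)$, and isometries $(\pi,\varpi_i):\pi^{-1}(U_i)\to U_i\times P$ (for the
max distance) such that
\[
\hat d(\varpi_j\ph z,\varpi_j\ph z')\le\hat d(\varpi_iz,\varpi_iz')
\]
whenever both sides are defined.
\end{Def}

We consider the following condition.
\begin{itemize}
\item[(D)] For each $p<\ell$, the set $\jL_p$ has a neighbourhood $V_p$ such that
\[
E_p=\{z\mid \ph^tz\in V_p\text{ for all }t\ge0,\ \ \omega(z)\subset\jL_p\}
\]
has a contracting fibered structure over $\jL_p$.
\end{itemize}
A torus in $\Sigma_\ell$ has \emph{non-degenerate torsion} if $H=h(r)$ with $\det h''\ne0$ in
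action-angle coordinates $(\theta,r)$ around it.

\begin{thm}\label{th:weak}
Consider a strongly integrable system on a compact manifold $M$ of dimension $2\ell$, satisfying
{\rm(D)}. Let $M_0$ be the set of points whose $\omega$-limit set lies in a single stratum. Then
\[
\Cx^*(\ph,M_0)\le\ell,
\]
with equality if there is a Lagrangian torus with non-degenerate torsion.
\end{thm}

\begin{rem}\label{rem:def}
The definition of a decomposable system in \cite{M1} lists (D), with $V_p$ invariant, and a normal
form condition on the neutral tori. We need neither the invariance nor the normal form. On the
other hand, Theorem 1 of \cite{M1} states the bound on all of $M$. Its proof applies the fibered
structure to the whole of $V_p$, although that structure is assumed only on $E_p$. It thus takes for
granted that each asymptotic orbit enters some $E_p$, which implies $M_0=M$. If this is
understood as part of decomposability, Theorem \ref{th:weak} contains Marco's theorem. We have not
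been able to derive it from the listed conditions, and we claim nothing about orbits whose
$\omega$-limit set meets several strata. This point does not affect Section 4.
\end{rem}

\subsection{Orbits confined to a compact part of a stratum}

\begin{lemma}\label{lem:shadow}
If $K\subset\Sigma_p$ is compact, then $K^+=\{x\mid\ph^kx\in K\text{ for all }k\ge0\}$ has growth
at most $p$.
\end{lemma}

\begin{proof}
Near a point of $K$, choose $p$ components of $F$ forming a submersion $\hat F$ on $\Sigma_p$, and
a local section $s$ of $\hat F$. Their Hamiltonian fields are independent and tangent to the fibers
of $\hat F$ in $\Sigma_p$. So $(\tau,a)\mapsto\Phi_\tau s(a)$, with $\tau$ in the corresponding
$\R^p\subset\R^\ell$, is a chart of $\Sigma_p$. In it $\hat F=a$, and $F$ is a smooth function of
$a$. Cover $K$ by finitely many small bi-Lipschitz charts of this kind. Translating in $\tau$, we
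obtain $r,C>0$ such that for $x\in K$ and $y\in\Sigma_p$ with $d(x,y)\le r$,
\begin{equation}\label{eq:slide}
y=\Phi_\tau y'\quad\text{for some }\tau,y'\text{ with}\quad
|\tau|\le C\,d(x,y),\qquad d(x,y')\le C\,|F(x)-F(y)|.
\end{equation}

Let $\Lambda$ be a Lipschitz constant of $\ph$, and let $\delta\le\min(r,r/(\Lambda C))$. Take
$x,y\in K^+$ with
\begin{equation}\label{eq:cell}
d(x,y)\le\delta,\qquad |F(x)-F(y)|\le\delta/n.
\end{equation}
We claim that for all $k\ge0$,
\[
\ph^ky=\Phi_{\tau_k}y_k\quad\text{with}\quad
d(\ph^kx,y_k)\le C\delta/n,\qquad|\tau_k|\le C\delta+k\Lambda C^2\delta/n.
\]
For $k=0$ this is (\ref{eq:slide}). If it holds for $k$, then $\ph y_k\in\Sigma_p$ lies within
$\Lambda C\delta/n\le r$ of $\ph^{k+1}x$, and $F(\ph y_k)=F(y)$. Apply (\ref{eq:slide}) to this
pair and use $\ph\Phi_\tau=\Phi_\tau\ph$ to obtain the claim for $k+1$.

The fields generating $\Phi$ are bounded, so $d_n(x,y)\le C'\delta$, with $C'$ independent of $n$
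and $\delta$. Finally, in each chart, a grid with mesh of order $\delta$ in $\tau$ and $\delta/n$
in $a$ has $O(n^p)$ cells, and any two points of a cell satisfy (\ref{eq:cell}).
\end{proof}

\subsection{Proof of Theorem \ref{th:weak}}

By Lemma \ref{lem:union}, the upper bound follows if we cover $M_0$ by countably many sets of
growth at most $\ell$. For each $p$, choose increasing compact sets $K_{p,j}\subset\Sigma_p$,
$j\ge1$, such that every compact subset of $\Sigma_p$ lies in one of them.

\step{1. Confined orbits.}
Suppose that $x\notin\jA$, or that $\omega(x)$ lies in the open invariant set $\Sigma_\ell$. Then
the forward orbit of $x$ stays in a compact part of a stratum. So $x$ belongs to some $K_{p,j}^+$,
and Lemma \ref{lem:shadow} applies.

\step{2. The other orbits.}
Every other $x\in M_0$ satisfies $\omega(x)\subset\jL_p$ for some $p<\ell$. We work with the
distance of the fibered structure of $E_p$. Let $Y_j$ be the set of $z\in E_p$ such that, for each
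$k\ge0$, the point $\ph^k\pi z$ lies in $K_{p,j}$ and the ball of $\jL_p$ of radius $1/j$ about it
lies in some $U_i$.

For $m$ large, the closure of the forward orbit of $\ph^mx$ is a compact subset of $E_p$. Its image
under $\pi$ is a compact subset of $\jL_p$, for which $(U_i)$ has a Lebesgue number. Hence
$x\in\ph^{-m}(Y_j)$ for some $j$. It remains to bound the growth of $Y_j$.

Let $z,z'\in Y_j$ satisfy $d_n(\pi z,\pi z')<1/j$. At each time $k<n$ their projections lie in a
common $U_i$, so their distance along the fiber does not increase. Therefore
$d_n(z,z')\le\max\big(d(z,z'),d_n(\pi z,\pi z')\big)$. Since $\pi(Y_j)\subset K_{p,j}^+$, we get,
for $\eps<1/j$,
\[
G_n(Y_j,\eps)\le G_1(M,\eps)\,G_n(K_{p,j}^+,\eps)=O(n^p).
\]

\step{3. Equality.}
Near a torus with non-degenerate torsion, $w=\nabla h(r)$ can replace $r$ as a coordinate, and
$\ph$ becomes $(\theta,w)\mapsto(\theta+w,w)$. The chart lies in $M_0$, so Lemma \ref{lem:twist}
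gives $\Cx^*(\ph,M_0)\ge\ell$. \qed

\section{Morse Hamiltonians on surfaces}

We write $a_n\asymp b_n$ when $a_n/b_n$ stays between two positive constants.

\begin{thm}\label{th:surf}
Let $(S,\Omega)$ be a compact symplectic surface, possibly with boundary. Let $H$ be a smooth
function with non-degenerate critical points, constant and regular on each boundary component, and
let $\phi$ be its time-one map. For every sufficiently small $\eps>0$ the following hold.
\begin{itemize}
\item[(i)] If $H$ has a critical point of index $1$, then $G_n(S,\eps)\asymp n^2$. Hence
$\Cx(\phi)=2$.
\item[(ii)] If it has none, then $G_n(S,\eps)$ is bounded when the period of the orbits is locally
constant, and $G_n(S,\eps)\asymp n$ otherwise. Hence $\Cx(\phi)\in\{0,1\}$.
\end{itemize}
\end{thm}

We may assume that $S$ is connected. Let $X$ be the Hamiltonian field and $\phi^t$ its flow.

Call a value of $H$ \emph{exceptional} if it is critical or is taken on $\partial S$. Cut each
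interval between two consecutive exceptional values at its midpoint. Then $S$ is the union of the
closures of finitely many annuli $A$ of the following kind. After replacing $(H,\Omega)$ by
$(\pm(H-h_0),\pm\Omega)$ for a constant $h_0$, which does not change $X$,
\[
A\text{ is a component of }H^{-1}(]0,\rho]),\quad
\text{and }]0,\rho]\text{ contains no exceptional value.}
\]
The map $H:A\to\,]0,\rho]$ is a proper submersion, so each of its fibers is one periodic orbit. We
fix such an annulus. No assumption is made on the level $H=0$, which may contain any number of
saddles.

\subsection{An Euler field}

\begin{lemma}\label{lem:euler}
On a neighbourhood of $\overline A$ there are a smooth field $Z$ and a smooth function $b$ with
\[
dH(Z)=-H,\qquad [Z,X]=bX,
\]
and there is a constant $B$ such that $\oint|b|\,dt\le B$ over one period of every orbit in $A$.
\end{lemma}

\begin{proof}
Near a critical point in $\overline A$, take Morse coordinates, in which $H=\pm x^2\pm y^2$, and
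set $Z=-\frac12(x\partial_x+y\partial_y)$. Away from the critical points, set
$Z=-H\,\nabla H/|\nabla H|^2$. Both fields satisfy $dH(Z)=-H$, and we patch them by a partition of
unity.

Define $\dive Z$ by $L_Z\Omega=(\dive Z)\Omega$. Applying $L_Z$ to $i_X\Omega=-dH$ gives
$[Z,X]+(\dive Z)X=-X$. So we take $b=-1-\dive Z$. At a critical point $Z$ vanishes, so $\dive Z$
is the trace of its linear part, whatever the area form. That trace is $-1$. Thus $b$ vanishes at
the zeros of $X$. These zeros are non-degenerate, so $|b|\le C|X|$ on $\overline A$, and
\[
\oint|b|\,dt\le C\oint|X|\,dt=C\cdot(\text{length of the orbit}).
\]
These lengths are bounded. Indeed, $S$ is covered by finitely many coordinate squares in which
$H$ is, up to a constant, either $x$ or $\pm x^2\pm y^2$.
\end{proof}

Let $\sigma:[0,\infty[\,\to A$ be an integral curve of $Z$ starting on the level $\rho$, so that
$H(\sigma(u))=\rho e^{-u}$. Let $T(u)$ be the period of $\sigma(u)$. It is smooth in $u$, since
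$\sigma$ is transverse to $X$. We parametrize $A$ by
\[
\Psi(t,u)=\phi^t(\sigma(u)).
\]

\begin{lemma}\label{lem:lag}
Set $\beta(t,u)=\int_0^tb(\Psi(s,u))\,ds$. Then
\begin{equation}\label{eq:lag}
\partial_t\Psi=X\circ\Psi,\qquad\partial_u\Psi=Z\circ\Psi+\beta\,X\circ\Psi,
\end{equation}
and $|T'|\le B$.
\end{lemma}

\begin{proof}
We have $\frac{d}{dt}(\phi^t)^*Z=(\phi^t)^*[X,Z]=-(b\circ\phi^t)X$. Integrate in $t$, evaluate at
$\sigma(u)$ and apply $D\phi^t$. This gives the formula for
$\partial_u\Psi=D\phi^t\,Z(\sigma(u))$. Differentiating $\Psi(T(u),u)=\sigma(u)$ then yields
\begin{equation}\label{eq:period}
T'(u)=-\beta(T(u),u)=-\oint b\,dt.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{th:surf}}

\step{1. The upper bound in (i).}
It suffices to show that $G_n(\overline A,3\eps)=O(n^2)$ for each annulus $A$ and each $\eps>0$.
The constants below are independent of $j$ and $n$.

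\step{1.a. One band.}
For an integer $j\ge0$, put
\[
T_j=1+\max_{[j,j+1]}T,\qquad A_j=\Psi\big([0,T_j]\times[j,j+1]\big).
\]
Thus $A_j$ is the part of $A$ where $\rho e^{-j-1}\le H\le\rho e^{-j}$. Since $|T'|\le B$, we have
$T_j\le C(1+j)$, and $T_j\le T(u)+B+1$ for $u\in[j,j+1]$. For such $u$, the integral of
$|b(\Psi(\cdot,u))|$ over any time interval of length $T_j$ is therefore at most
$B+(B+1)\sup_{\overline A}|b|$. Hence $|\beta(t,u)|\le C(1+t/T_j)$ for $t\ge0$. By (\ref{eq:lag}),
\[
|\partial_t\Psi|\le C,\qquad|\partial_u\Psi|\le C\Big(1+\frac n{T_j}\Big)
\qquad\text{on }[0,T_j+n]\times[j,j+1].
\]
Cut $[0,T_j]\times[j,j+1]$ into rectangles with sides at most $\eps/(2C)$ in $t$ and
$\eps/\big(2C(1+n/T_j)\big)$ in $u$. Since $\phi^k\Psi(t,u)=\Psi(t+k,u)$, their images are
$(n,\eps)$-sets. Counting the rectangles, we get
\begin{equation}\label{eq:band}
G_n(A_j,\eps)\le C_\eps\,T_j\Big(1+\frac n{T_j}\Big)\le C'_\eps\,(j+n).
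\end{equation}

\step{1.b. Only $O(n)$ bands are needed.}
By non-degeneracy, $|\nabla H|^2\ge cH$ on $\overline A$. A point of $A$ with $H\le h\le\rho$ is
thus joined to the level $h$ by a gradient line in $A$ of length at most
$\int_0^h(c\eta)^{-1/2}d\eta=2\sqrt{h/c}$. So, for $J\ge1$, every point of $\overline A$ lies within
$Ce^{-J/2}$ of $A_0\cup\dots\cup A_{J-1}$.

Let $\Lambda\ge1$ be a Lipschitz constant of $\phi$, so that $d_n\le\Lambda^nd$. Choose $J=O(n)$
with $C\Lambda^ne^{-J/2}\le\eps$. Then the first $J$ bands are $\eps$-dense in $\overline A$ for
$d_n$, and (\ref{eq:band}) gives
\[
G_n(\overline A,3\eps)\le\sum_{j<J}G_n(A_j,\eps)\le C'_\eps\,J(J+n)=O(n^2).
\]

\step{2. The lower bound in (i).}
Near a saddle, take coordinates on $[-2\delta,2\delta]^2$ in which $H-xy$ is constant. The open arc
$I=\{\delta\}\times\,]-\delta,\delta[$ is transverse to $X$, and $H$ is injective on it. The set
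$U=\bigcup_{|t|<1}\phi^t(I)$ is an open neighbourhood of the compact arc
$I_0=\{\delta\}\times[0,\delta/2]$. Put $\eps_0=d(I_0,S\setminus U)>0$.

For small $\eta>0$, the point $(\delta,\eta)$ is periodic, and its period is continuous in $\eta$.
Its orbit also passes through $(\sqrt{\delta\eta},\sqrt{\delta\eta})$, which tends to the
equilibrium as $\eta\to0$. So the period tends to infinity. Hence, for each integer $q$ larger than
some $q_0$, there is a point $a_q\in I_0$ of minimal period $q$ for the flow.

If $m\in\Z$ and $\phi^ma_q\in U$, then $q$ divides $m$. Indeed, $\phi^{m-t}a_q\in I$ for some
$|t|<1$. This point has the same energy as $a_q$, so it equals $a_q$. Thus $m-t\in q\Z$, and $t=0$.

Now consider the points
\[
x_{q,i}=\phi^{-i}a_q,\qquad q_0<q\le n/2,\quad0\le i<q.
\]
The iterate $\phi^kx_{q,i}$ lies in $I_0$ if $k\equiv i\pmod q$, and outside $U$ otherwise. The
first two visits to $I_0$ occur at the times $i$ and $i+q<n$, and they determine $(q,i)$. So for two
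different pairs there is a time $k<n$ at which one point is in $I_0$ and the other is outside $U$.
The $x_{q,i}$ are therefore at mutual $d_n$-distance at least $\eps_0$. For $\eps<\eps_0$,
\[
G_n(S,\eps)\ge\sum_{q_0<q\le n/2}q\ \sim\ \frac{n^2}8.
\]

\step{3. Proof of (ii).}
Every critical point is now an extremum. Remove an invariant open disc of diameter at most $\eps$
around each one; these discs are $(n,\eps)$-sets for all $n$. What remains is a finite union of
compact annuli filled with periodic orbits. On one of them, take a transversal $\gamma(h)$
parametrized by the energy $h\in[h_1,h_2]$, and let $1/w(h)$ be the period of $\gamma(h)$. The
diffeomorphism $(\theta,h)\mapsto\phi^{\theta/w(h)}\gamma(h)$ conjugates $\phi$ to
\[
(\theta,h)\longmapsto(\theta+w(h),h)\qquad\text{on }\T\times[h_1,h_2].
\]
A grid with mesh of order $\eps$ in $\theta$ and $\eps/n$ in $h$ gives $G_n(S,\eps)=O(n)$. If the
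period is locally constant, these maps are isometries, and $G_n(S,\eps)$ is bounded. Otherwise
$w'\ne0$ on some compact interval of orbits. There $w$ can replace $h$ as a coordinate, and
Lemma \ref{lem:twist} with $\ell=1$ gives $G_n(S,\eps)\ge cn$. \qed

\begin{thebibliography}{FGG}

\bibitem[BL]{BL} P. Bernard and C. Labrousse,
\emph{An entropic characterization of the flat metrics on the two torus}, arXiv:1406.0794.

\bibitem[FGG]{FGG} E. Freire, A. Gasull and A. Guillamon,
\emph{First derivative of the period function with applications},
J. Differential Equations 204 (2004), 139--162.

\bibitem[GM]{GM} F. Grycan-G\'erard and J.-P. Marco,
\emph{Polynomial entropy and polynomial torsion for fibered systems},
Regul. Chaotic Dyn. 28 (2023), 613--627.

\bibitem[LM]{LM} C. Labrousse and J.-P. Marco,
\emph{Polynomial entropies for Bott integrable Hamiltonian systems},
Regul. Chaotic Dyn. 19 (2014), 374--414.

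\bibitem[M1]{M1} J.-P. Marco,
\emph{Dynamical complexity and symplectic integrability}, arXiv:0907.5363 (2009).

\bibitem[M2]{M2} J.-P. Marco,
\emph{Polynomial entropies and integrable Hamiltonian systems},
Regul. Chaotic Dyn. 18 (2013), 623--655.

\end{thebibliography}

\end{document}
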